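\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage[top=22mm, bottom=23mm, left=22mm, right=22mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{problem}[theorem]{\bf Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\bf Definition}

\def\eps{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\FF}{\mathbb{F}}

\title{On the colouring problem of Karchmer and Wigderson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $k(n)$ be the least $k$ for which we can attach a $k$-colouring of $\{0,1\}^n$ to each coordinate so that any three distinct vectors get three different colours from some coordinate on which they do not all agree. The problem of estimating $k(n)$ was raised by Karchmer and Wigderson in 1993. We prove that $k(n)=\Omega(\log n/(\log\log n)^2)$, which raises the exponent of $\log n$ in the bound of Alon and Ben-Eliezer from $1/4$ to $1-o(1)$.

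We also show that no small set of vectors can witness a polynomial lower bound: $n^{o(1)}$ colours suffice for every family of at most $\exp\exp((\log n)^{0.29})$ vectors. For triples which agree outside a bounded number of coordinates, $n^{o(1)}$ colours suffice for every family of size $\exp(n^{o(1)})$, and also for all but an $n^{-\omega(1)}$ proportion of the whole cube. In particular, an approach to polynomial lower bounds suggested by Janzer and Janzer fails for all Hamming weights $n^{o(1)}$. We do not decide whether $k(n)$ itself is polynomial.
\end{abstract}

\section{Introduction}

\subsection{Separating triples in the cube}

One of the few general tools for bounding the complexity of explicit Boolean functions from below is the fusion method of Karchmer \cite{Kar93}, which turns such bounds into questions in extremal combinatorics. Karchmer and Wigderson \cite{KW93} used it to show that span programs over $\FF_2$ for the majority function have superlinear size. The combinatorial question behind their proof was posed as an open problem in Wigderson's survey \cite{Wig93}, and it is also listed in Jukna's book \cite{Juk11}. To state it, we use the following terminology.

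\begin{definition}
Let $x,y,z\in\{0,1\}^n$ be distinct. A coordinate $i\in[n]$ is \emph{active} if $x_i,y_i,z_i$ are not all equal. The number of active coordinates is the \emph{width} of the triple. Colourings $c_1,\dots,c_n$ \emph{separate} the triple if $c_i(x),c_i(y),c_i(z)$ are pairwise distinct for some active $i$.
\end{definition}

For $\F\subseteq\{0,1\}^n$, let $k(\F)$ be the least $k$ such that some $k$-colourings $c_1,\dots,c_n$ of $\F$ separate every triple in $\F$.

\begin{problem}[Karchmer and Wigderson \cite{Wig93}]\label{prob:KW}
Estimate $k(n):=k(\{0,1\}^n)$.
\end{problem}

The argument in \cite{KW93} gives $k(n)=\Omega(\log\log^*n/\log\log\log^*n)$. In 2011, Alon and Ben-Eliezer \cite{AB11} proved that $k(n)=\Omega((\log n/\log\log n)^{1/4})$. They used only vectors of Hamming weight two, viewed as edges of $K_n$, and only triples which form a path with three edges. This started the study of local rainbow colourings of graphs and hypergraphs \cite{CX24,JJ24,LLSWW25}, but to our knowledge the bound on $k(n)$ has not been improved since. In the other direction, the local lemma gives a polynomial upper bound (see \cite{JJ24}). Our first result is a nearly logarithmic lower bound.

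\begin{theorem}\label{thm:lower}
We have $k(n)=\Omega\left(\dfrac{\log n}{(\log\log n)^2}\right)$.
\end{theorem}

\subsection{Small families and triples of bounded width}

The central question, highlighted by Janzer and Janzer \cite{JJ24}, is whether $k(n)$ is polynomial in $n$. They proved that $n^{o(1)}$ colours are enough for the paths considered by Alon and Ben-Eliezer. They showed that this stays true if a common set $S$ of bounded size is added to the three edges, and noted that similar arguments cover all triples of bounded Hamming weight. Their method breaks down once $|S|$ is logarithmic in $n$, and they suggested that such larger sets $S$ might lead to better lower bounds. This suggestion was the motivation for the hypergraph problem studied by Li, Liu, Sun, Wang and Wei \cite{LLSWW25}.

We show that the obstruction is much more general. It applies to every family which is not extremely large, regardless of the weights of its members or the shapes of its triples.

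\begin{theorem}\label{thm:families}
Let $2\le w\le\exp((\log n)^{3/10})$ and let $\F\subseteq\{0,1\}^n$ satisfy $|\F|\le e^w$. Then
$$k(\F)\le\exp\left((\log n)^{7/10+o(1)}\log w\right),$$
where the $o(1)$ term depends only on $n$.
\end{theorem}

There are at most $(n+1)^w$ vectors of weight at most $w$, so we get the following consequence.

\begin{corollary}\label{cor:weights}
Fix $0<\eps<3/10$. All triples of vectors of Hamming weight at most $\exp((\log n)^{3/10-\eps})$ can be separated using $n^{o(1)}$ colours.
\end{corollary}

The triples proposed in \cite{JJ24} have width four, however large $S$ is. For triples of bounded width we can go much further. Let $k_d(\F)$ be defined like $k(\F)$, except that only triples of width at most $d$ have to be separated.

\begin{theorem}\label{thm:width}
For every $d\ge2$ there is a constant $C$ such that the following holds for all large $n$. If $\mu$ is a probability measure on $\{0,1\}^n$ and $t$ is a positive integer, then there is a set $\mathcal{R}\subseteq\{0,1\}^n$ with $\mu(\mathcal{R})\ge1-3^{-t}$ and
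$$k_d(\mathcal{R})\le t\exp\left(C(\log n)^{1-1/(d+2)}\right).$$
\end{theorem}

Taking $\mu$ to be uniform on a family $\F$ and $t=\lfloor\log|\F|\rfloor+1$, we force $\F\subseteq\mathcal{R}$.

\begin{corollary}\label{cor:width}
For fixed $d$, every non-empty $\F\subseteq\{0,1\}^n$ satisfies $k_d(\F)\le(1+\log|\F|)\,n^{o(1)}$. In particular, $n^{o(1)}$ colours separate all triples of width at most $d$ among the vectors of Hamming weight $n^{o(1)}$.
\end{corollary}

So the approach suggested in \cite{JJ24} cannot give a polynomial bound unless $|S|$ is itself polynomial in $n$. The range in Corollary~\ref{cor:width} is as large as it can be without covering the entire cube, since the vectors of weight at most $n^{\delta}$ contain a subcube of dimension $\lfloor n^\delta\rfloor$.

Theorem~\ref{thm:width} also restricts arguments which use vectors of large weight. Given any distribution on triples of bounded width, let $\mu$ be the average of its three marginals and let $t=\lceil(\log n)^2\rceil$. We obtain colourings with $n^{o(1)}$ colours which fail on a random triple with probability $n^{-\omega(1)}$. Hence one cannot prove a polynomial lower bound by showing that a polynomially large proportion of such triples is always unseparated, as a typical application of convexity would.

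We stress that these results fall short of deciding whether $k(n)$ is polynomial.
\medskip

In Section~\ref{sec:upper} we prove Theorem~\ref{thm:families}. Section~\ref{sec:lower} contains the short proof of Theorem~\ref{thm:lower}, and Section~\ref{sec:width} the proof of Theorem~\ref{thm:width}. Some open questions are collected in Section~\ref{sec:concluding}. Logarithms are natural unless a base is shown, and we identify vectors in $\{0,1\}^n$ with subsets of $[n]$.

\section{Upper bounds for small families}\label{sec:upper}

We begin with two simple facts which will also be used in Section~\ref{sec:width}. Given a triple $x,y,z$, let $A$ be the set of coordinates where $x$ differs from both $y$ and $z$, and define $B$ and $C$ in the same way for $y$ and for $z$. These three sets partition the active coordinates. As the vectors are distinct, at most one of the sets is empty.

\begin{lemma}\label{lem:basic}
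Suppose that for each $i$ the colour $c_i(v)$ determines the bit $v_i$, and that the triple $x,y,z$ is not separated.
\begin{enumerate}[label=(\alph*)]
\item We have $c_i(y)=c_i(z)$ for $i\in A$, $c_i(x)=c_i(z)$ for $i\in B$, and $c_i(x)=c_i(y)$ for $i\in C$.
\item If $h$ is a function such that $c_i(v)$ determines $h(v)$ for each $i$, then $h(x)=h(y)=h(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $i\in A$, then $c_i(x)$ differs from both $c_i(y)$ and $c_i(z)$, so these two colours must coincide. The same applies to $B$ and $C$. Part (b) follows because two of the three sets are non-empty.
\end{proof}

The second fact is the standard way of detecting sparse changes with a few linear checks.

\begin{lemma}\label{lem:cauchy}
Let $M$ and $T$ be positive integers and let $q>2M$ be a prime.
\begin{enumerate}[label=(\alph*)]
\item There is an $M\times M$ matrix $P$ over $\FF_q$ such that, for every $v\ne0$, the number of zero entries of $Pv$ is smaller than the number of non-zero entries of $v$.
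\item There is a map $\sigma:\FF_q^M\to\FF_q^T$ such that if $\sigma(v)=\sigma(v')$ and $v,v'$ differ in at most $T$ entries, then $v=v'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_{ab}=1/(a+b)$ for $a,b\in[M]$. By Cauchy's determinant formula every square submatrix of $P$ is invertible, which gives (a). For (b), let $\sigma(v)$ consist of the first $T$ entries of $Pv$ if $T\le M$, and let $\sigma$ be any injection otherwise.
\end{proof}

\subsection{Vectors of small weight}

Write $k(n,w)$ for $k(\F)$ when $\F$ consists of all vectors of weight at most $w$. Like Janzer and Janzer \cite{JJ24}, we shall get our final contradiction from a hypergraph colouring. Let $f_3(n,4,3)$ be the least number of colours needed to colour the $3$-element subsets of $[n]$ so that every four points span at least three colours.

\begin{theorem}[Conlon, Fox, Lee and Sudakov \cite{CFLS15}]\label{thm:CFLS}
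We have $f_3(n,4,3)\le\exp((\log n)^{2/5+o(1)})$.
\end{theorem}

Let $\gamma$ be such a colouring. It deals with the situation in which $x$ arises from $z$ by replacing $a$ with $a'$, and $y$ arises from $z$ by replacing $b$ with $b'$. If the coordinate $a'$ fails to tell $y$ from $z$, and $b'$ fails to tell $x$ from $z$, then we want to conclude that $\gamma(a,a',b)=\gamma(a,a',b')$ and $\gamma(b,b',a)=\gamma(b,b',a')$, which is impossible. The difficulty is that a coordinate cannot afford to record a value of $\gamma$ for every element of the set, and if it records a short summary, then simultaneous replacements may cancel.

We get around this by hashing the elements into buckets and letting each bucket watch only its neighbours in a few sparse graphs. We shall find two buckets which are changed by different members of the triple, which watch each other, and which see few changes in total. Lemma~\ref{lem:cauchy} then excludes cancellation at these two buckets. The required graphs are given by the next lemma.

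\begin{lemma}\label{lem:graphs}
Let $W\ge2$, $s\ge1$ and $r\ge2$ be integers, and put $T=\lceil1000s\log W\rceil$. There is a graph $G_r$ on $[W]$ with the following property. Suppose that $U\subseteq[W]$ satisfies $r/2<|U|\le r$, and that $U_1,U_2\subseteq U$ are disjoint sets of size at least $|U|/(4s)$. Then there is an edge between $U_1$ and $U_2$ each of whose endpoints has at most $T$ neighbours in $U$.
\end{lemma}

\begin{proof}
Let $p=64s(\log W)/r$. If $p\ge1$, then $r\le T$ and the complete graph works. Otherwise, put $a=\lceil r/(16s)\rceil$ and let $G_r$ be the random graph with edge probability $p$. We claim that with positive probability both of the following hold.
\begin{enumerate}[label=(\roman*)]
\item Any two disjoint sets of size $a$ are joined by an edge.
\item In every set $U$ of size at most $r$, fewer than $a$ vertices have more than $T$ neighbours in $U$.
\end{enumerate}
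Since $pa\ge4\log W$, property (i) fails with probability at most $W^{2a}e^{-pa^2}\le W^{-2a}\le1/4$.

If (ii) fails, then there are sets $S\subseteq U$ with $|S|=a$ and $|U|\le r$ such that at least $m=aT/2$ edges inside $U$ meet $S$. For fixed $S$ and $U$, the number of such edges is binomial with mean at most $arp=64as\log W$, while $m\ge500as\log W$. The probability that it reaches $m$ is therefore at most
$$(64e/500)^m\le e^{-m}\le W^{-31r}.$$
There are at most $(W+1)^r2^r\le W^{3r}$ choices for $U$ and $S$, so (ii) fails with probability less than $1/2$. This proves the claim.

Now let $U,U_1,U_2$ be as in the statement. Each $U_j$ has more than $r/(8s)$ vertices, and hence at least $2a-1$. By (ii), at least $a$ of them have at most $T$ neighbours in $U$, and (i) gives the desired edge.
\end{proof}

\begin{theorem}\label{thm:sparse}
For all integers $n,w,s$ with $2\le w\le\sqrt n$ and $s\ge1$,
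$$\log k(n,w)=O\left(\frac{\log n}{s}+s(\log w)^2\bigl(\log w+\log f_3(2n,4,3)\bigr)+\log\log n\right).$$
\end{theorem}

\begin{proof}
Let $W=w^2$. A random map $[n]\to[W]$ is injective on a given set of size at most $w$ with probability greater than $1/2$. By the union bound there is a family $\Phi$ of at most $\lceil w\log_2(n+1)\rceil$ maps such that each set $x$ of size at most $w$ is mapped injectively by some $\phi_x\in\Phi$. (This is the usual construction of perfect hash families, see \cite{FK84}.)

We encode $x$ as a word $X\in[2n]^W$. For each \emph{bucket} $t\in[W]$, let $X_t$ be the element of $x$ which $\phi_x$ maps to $t$, and let $X_t=n+t$ if there is no such element. For $i\in[n]$ and $t=\phi_x(i)$, define
$$\alpha_i(x)=\begin{cases}i&\text{if }i\notin x,\\ n+t&\text{if }i\in x.\end{cases}$$
Note that $\alpha_i(x)$, $X_t$ and $X_u$ are distinct whenever $u\ne t$.

Choose a prime $q=O(sW+(2n)^{1/s})$ with $q>2sW$ and $q^s>2n$. Fix an injection $[2n]\to\FF_q^s$, and let $\widehat X\in\FF_q^{sW}$ be obtained by applying it to every letter of $X$. Let $P$ be given by Lemma~\ref{lem:cauchy}(a) with $M=sW$.

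Next, let $q'$ be the least prime exceeding both $2W$ and $f_3(2n,4,3)$. Let $\gamma$ be a colouring of the $3$-element subsets of $[2n]$, with values in $\FF_{q'}$, in which every four points span at least three colours. Let $T$ and the graphs $G_r$ be as in Lemma~\ref{lem:graphs}, and let $\sigma:\FF_{q'}^W\to\FF_{q'}^T$ be given by Lemma~\ref{lem:cauchy}(b).

Writing $t=\phi_x(i)$, we let the colour $c_i(x)$ record the following data.
\begin{enumerate}[label=(C\arabic*)]
\item The bit $x_i$ and the map $\phi_x$.\label{C1}
\item Whether or not $X_t<i$.\label{C2}
\item The $t$th entry of $P\widehat X$.\label{C3}
\item For each $r\in\{2,4,\dots,2^{\lceil\log_2W\rceil}\}$, the image under $\sigma$ of the vector whose $u$th entry is $\gamma(\alpha_i(x),X_t,X_u)$ if $u$ is adjacent to $t$ in $G_r$, and is $0$ otherwise.\label{C4}
\end{enumerate}
The number of colours is at most $4|\Phi|\,q\,(q')^{T\lceil\log_2W\rceil}$, which is within the claimed bound.

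Suppose, for a contradiction, that the triple $x,y,z$ is not separated. By Lemma~\ref{lem:basic}(b), the three sets use the same map $\phi\in\Phi$. Let $X,Y,Z$ be their words.

We first show that no bucket contains three different letters. Indeed, suppose without loss of generality that $X_t<Y_t<Z_t$. The largest possible letter in bucket $t$ is $n+t$, so $i=Y_t$ is a coordinate with $\phi(i)=t$. It lies in $y$ but in neither $x$ nor $z$, so $i\in B$. However, \ref{C2} gives $c_i(x)\ne c_i(z)$, contrary to Lemma~\ref{lem:basic}(a).

Hence the set $U$ of buckets on which the words are not all equal splits into
$$U_x=\{t:X_t\ne Y_t=Z_t\},\quad U_y=\{t:Y_t\ne X_t=Z_t\},\quad U_z=\{t:Z_t\ne X_t=Y_t\}.$$

\medskip
\noindent\emph{Claim.} For every $t\in U_x$ there is a coordinate $i$ with $\phi(i)=t$ such that $c_i(y)=c_i(z)$ and $\alpha_i(y)=\alpha_i(z)=X_t$. The analogous statements hold for $U_y$ and $U_z$.

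\medskip
\noindent\emph{Proof of Claim.} If $X_t\le n$, take $i=X_t$. Then $i\in x\setminus(y\cup z)$ and $\alpha_i(y)=\alpha_i(z)=i=X_t$. If $X_t=n+t$, take $i=Y_t=Z_t$. Then $i\in(y\cap z)\setminus x$ and $\alpha_i(y)=\alpha_i(z)=n+t=X_t$. In both cases $i\in A$, so Lemma~\ref{lem:basic}(a) applies. $\Box$
\medskip

By symmetry we may assume that $|U_x|\ge|U_y|\ge|U_z|$. The vector $\widehat Y-\widehat Z$ is non-zero and has at most $s(|U_y|+|U_z|)\le2s|U_y|$ non-zero entries. By the Claim and \ref{C3}, the $t$th entry of $P(\widehat Y-\widehat Z)$ vanishes for every $t\in U_x$. Lemma~\ref{lem:cauchy}(a) yields $|U_x|<2s|U_y|$, and so $|U|\le(2s+2)|U_y|\le4s|U_y|$. In particular $U_x$ and $U_y$ are non-empty, and both have size at least $|U|/(4s)$.

Let $r$ be the power of two with $r/2<|U|\le r$. By Lemma~\ref{lem:graphs}, there are $t\in U_x$ and $u\in U_y$ which are adjacent in $G_r$ and have at most $T$ neighbours in $U$ each. Let $i$ be the coordinate which the Claim provides for $t$, and compare the two vectors to which $\sigma$ is applied in \ref{C4} for $c_i(y)$ and for $c_i(z)$. Since $\alpha_i(y)=\alpha_i(z)$ and $Y_t=Z_t$, they can differ only at neighbours of $t$ in $U$. They have the same image under $\sigma$, so they are equal. Looking at their $u$th entries, we find that
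$$\gamma(X_t,Z_t,Y_u)=\gamma(X_t,Z_t,Z_u).$$
The same argument for the bucket $u$ and the sets $x,z$ gives
$$\gamma(Y_u,Z_u,X_t)=\gamma(Y_u,Z_u,Z_t).$$
Thus the four distinct points $X_t,Z_t,Y_u,Z_u$ span at most two colours, contradicting the choice of $\gamma$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:families}}

In a small family, triples of large width are separated by random colourings. To handle the remaining triples, we cut the family into clusters of small radius and translate each cluster to the origin, where Theorem~\ref{thm:sparse} applies. The clusters come from the well-known ball-growing argument (see Awerbuch \cite{Awe85} and Linial and Saks \cite{LS93}), which we include for completeness. We write $\operatorname{dist}$ for Hamming distance.

\begin{lemma}\label{lem:clusters}
Let $\F\subseteq\{0,1\}^n$ have $N\ge1$ elements and let $D>0$. There are a colouring $\lambda$ of $\F$ with at most $1+\log_2N$ colours and a map $\pi:\F\to\F$ such that $\operatorname{dist}(x,\pi(x))\le D\log_2N$ for all $x$, and $\pi(x)=\pi(y)$ whenever $\lambda(x)=\lambda(y)$ and $\operatorname{dist}(x,y)\le D$.
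\end{lemma}

\begin{proof}
It is enough to show that one colour can take care of at least half of the vectors which are still uncoloured. Declare all of these to be available. Pick an available $v$, and let $\mathcal{B}_j$ be the set of available vectors within distance $jD$ of $v$. Let $j\ge0$ be minimal with $|\mathcal{B}_{j+1}|\le2|\mathcal{B}_j|$. Then $2^j\le|\mathcal{B}_j|\le N$. Give the current colour to $\mathcal{B}_j$, set $\pi=v$ on it, and make all of $\mathcal{B}_{j+1}$ unavailable. Repeat until no vector is available. In each step at least half of the vectors made unavailable are coloured, and vectors coloured in different steps are at distance greater than $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:families}]
We may assume that $n$ is large and $\F$ is non-empty. Choose colourings $g_1,\dots,g_n:\F\to[4]$ uniformly and independently at random. Each $g_i$ gives three distinct colours to a fixed triple with probability $3/8$. Since $|\F|^3(5/8)^{7w}\le e^{3w}(5/8)^{7w}<1$, we can fix colourings $g_i$ which separate all triples in $\F$ of width at least $7w$.

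Apply Lemma~\ref{lem:clusters} with $D=7w$. Every set $x\triangle\pi(x)$ has size at most $w'=\lceil11w^2\rceil$. Let $c'_1,\dots,c'_n$ be colourings with $k(n,w')$ colours which separate all triples of weight at most $w'$, and define
$$c_i(x)=\bigl(x_i,\ g_i(x),\ \lambda(x),\ c_i'(x\triangle\pi(x))\bigr).$$
Suppose that a triple $x,y,z$ in $\F$ is not separated. Its width is less than $7w$, so its pairwise distances are at most $D$. By Lemma~\ref{lem:basic}(b), $\lambda$ is constant on the triple, and hence so is $\pi$. Translating all three vectors by their common value of $\pi$ does not change the set of active coordinates, and the translated triple is separated by the colourings $c'_i$. This is a contradiction. Therefore
$$k(\F)\le8(1+2w)\,k(n,w').$$

Finally, apply Theorem~\ref{thm:sparse} to $w'$ with $s=\lceil(\log n)^{3/10}/\log w\rceil\le2(\log n)^{3/10}/\log w$. We have $\log w'=O(\log w)=O((\log n)^{3/10})$, so Theorem~\ref{thm:CFLS} gives
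$$\log k(n,w')=O\left((\log n)^{7/10}\log w+(\log n)^{3/10}(\log w)(\log n)^{2/5+o(1)}\right),$$
as required.
\end{proof}

\section{The lower bound}\label{sec:lower}

We use the two-stage pigeonhole argument familiar from Shelah's bound for the grid Ramsey problem (see \cite{CFLS15}). Applied directly to vectors of weight two, it has to control about $k^4$ colour values, which corresponds to the exponent $1/4$ in \cite{AB11}. We reduce this to $O(k\log k)$ values in two ways. First, one of the active coordinates is dealt with in advance, so that only $k+1$ vectors remain to be compared. Second, these vectors are placed in a subcube of dimension $O(\log k)$, so that few coordinates can be active.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $c_1,\dots,c_n$ be $k$-colourings which separate all triples, and note that $k\ge3$ when $n\ge2$. Put $m=\lceil\log_2(k^2+1)\rceil$. We shall show that
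\begin{equation}\label{eq:lower}
n\le m+(2k)^{m(k+1)}.
\end{equation}
This gives $\log n=O(k(\log k)^2)$, from which the theorem follows.

Suppose that \eqref{eq:lower} fails. Let $j\in[n]\setminus[m]$. As $[m]$ has more than $k^2$ subsets, there is a collection $\mathcal{P}_j$ of $k+1$ subsets of $[m]$ such that $c_j(p\cup\{j\})$ is the same for all $p\in\mathcal{P}_j$. Define the \emph{type} of $j$ to be $\mathcal{P}_j$ together with the array
$$\bigl(c_i(p\cup\{j\})\bigr)_{i\in[m],\ p\in\mathcal{P}_j}.$$
There are at most $2^{m(k+1)}k^{m(k+1)}$ types, so two distinct elements $j,j'\in[n]\setminus[m]$ have the same type. Since $|\mathcal{P}_j|>k$, there are distinct $p,p'\in\mathcal{P}_j$ with $c_{j'}(p\cup\{j\})=c_{j'}(p'\cup\{j\})$. Consider the triple
$$x=p'\cup\{j\},\qquad y=p\cup\{j'\},\qquad z=p\cup\{j\}.$$
Its active coordinates are $j$, $j'$ and the elements of $p\triangle p'$. We have $c_j(x)=c_j(z)$ by the definition of $\mathcal{P}_j$, and $c_{j'}(x)=c_{j'}(z)$ by the choice of $p$ and $p'$. Moreover, $c_i(y)=c_i(z)$ for all $i\in[m]$, because $j$ and $j'$ have the same type. So the triple is not separated, a contradiction.
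\end{proof}

The proof uses only $O(nk^2)$ vectors. Together with Theorem~\ref{thm:families}, it shows that the largest value of $k(\F)$ over families of size at most $n^2$ lies between $(\log n)^{1-o(1)}$ and $\exp((\log n)^{7/10+o(1)})$.

\section{Triples of bounded width}\label{sec:width}

In this section we prove Theorem~\ref{thm:width}. The construction in Section~\ref{sec:upper} relied on sparsity: when an element entered a set, it could infer which element had left. In a typical vector of the cube this is impossible, and we need a different mechanism.

Suppose that we write a vector as a codeword plus a sparse set of errors. If a small change preserves both the codeword and the number of errors in some region which it touches, then it must correct one of the errors in that region. We shall have many ways of choosing the codeword, and each coordinate will be an error for only a few of them. Each coordinate selects one way and records the resulting error counts. In an unseparated triple, every relevant coordinate then points to another one which is an error for its selection, and these pointers form a short cycle. We prevent this by making the selections according to a digraph with no short cycles.

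Digraphs of large girth in which every small set has a common in-neighbour were shown to exist by Anbalagan, Huang, Lovett, Norin, Vetta and Wu \cite{AHLNVW15}. We need a bound on their size, so we give a direct construction, for which we claim no novelty.

\begin{lemma}\label{lem:digraph}
Let $d,s\ge2$ and $M=1+s+\dots+s^d$. There is a digraph on at most $M^M$ vertices which has no closed directed walk of length between $1$ and $d$, and in which every set of at most $s$ vertices has a common in-neighbour.
\end{lemma}

\begin{proof}
There are $M$ words of length at most $d$ over the alphabet $[s]$, including the empty word $\emptyset$. The vertices of our digraph are the maps $f$ from these words to $[M]$ such that $f(\emptyset)\ne f(\tau)$ for all $\tau\ne\emptyset$. We draw an edge $f\to g$ if there is some $j\in[s]$ such that $f(j\tau)=g(\tau)$ for all words $\tau$ of length less than $d$.

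Given a walk $f_0\to\dots\to f_\ell$ with $1\le\ell\le d$, we have $f_\ell(\emptyset)=f_0(j_1\dots j_\ell)$ for suitable $j_1,\dots,j_\ell$. Hence $f_\ell(\emptyset)\ne f_0(\emptyset)$, and the walk is not closed. Given vertices $g_1,\dots,g_s$, not necessarily distinct, define $f(j\tau)=g_j(\tau)$. This uses at most $M-1$ values, so we can choose $f(\emptyset)$ to be different from all of them. Then $f\to g_j$ for every $j$.
\end{proof}

The main step is the following lemma. Its use of random centres is in the spirit of the decompositions of Linial and Saks \cite{LS93}. The idea of looking for dense subsets of the cube on which local changes are rigid was suggested by the construction of Ellis, Ivan and Leader \cite{EIL24}.

\begin{lemma}\label{lem:random}
Fix $d\ge2$ and let $n$ be large. There is a random set $\mathcal{S}\subseteq\{0,1\}^n$ which contains each given vector with probability at least $2/3$, and which always satisfies $k_d(\mathcal{S})\le\exp(O((\log n)^{1-1/(d+2)}))$. The implied constant depends only on $d$.
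\end{lemma}

\begin{proof}
Let $s=\lceil(\log n)^{1/(d+2)}\rceil$, let $\mathcal{D}$ be the digraph from Lemma~\ref{lem:digraph}, and let $L$ be its number of vertices. Then $\log L=O(s^d\log s)=o((\log n)/s)$. Put
$$\rho=\lfloor n^{1-2/s}/L\rfloor\qquad\text{and}\qquad\eps=\rho/n.$$
Thus $L\eps\le n^{-2/s}$ and $\log(1/\eps)=O((\log n)/s)$. Also $\rho\ge1$ and $\rho+d\le n/3$, since $n$ is large.

Let $V$ be the size of a Hamming ball of radius $\rho+d$. A \emph{random code} is obtained by including each vector of the cube independently with probability $1/V$. We say that a code \emph{captures} $x$ if exactly one codeword is within distance $\rho+d$ of $x$, and this codeword is at distance exactly $\rho$. As $V\le2\binom{n}{\rho+d}\le2\eps^{-d}\binom n\rho$, a random code captures a given vector with probability
$$\binom n\rho\frac1V\left(1-\frac1V\right)^{V-1}\ge\frac{\eps^d}{6}.$$

For each vertex $f$ of $\mathcal{D}$, take a list of $m=\lceil6\eps^{-d}\log(6L)\rceil$ random codes, with all codes independent. If some code in this list captures $x$, let $\iota_f(x)\in[m]$ be the index of the first one, and let $E_f(x)$ be the set of $\rho$ coordinates on which $x$ differs from the corresponding codeword. Let $\mathcal{S}$ consist of those $x$ for which all the sets $E_f(x)$ are defined and every coordinate lies in at most $s$ of them.

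Fix $x$. The probability that a given $E_f(x)$ is undefined is at most $e^{-m\eps^d/6}\le1/(6L)$. By symmetry, the probability that it is defined and contains a given coordinate $i$ is at most $\eps$, and these events are independent for different $f$. Hence
$$\mathbb{P}(x\notin\mathcal{S})\le\frac16+n(L\eps)^s\le\frac16+\frac1n\le\frac13.$$

We now fix the codes and colour $\mathcal{S}$. Label the coordinates by distinct binary strings of length $h=\lceil\log_2n\rceil$. For $i\in[n]$ and $\ell\in[h]$, let $N_\ell(i)$ be the set of coordinates whose label first differs from that of $i$ in position $\ell$. For fixed $i$, these sets are pairwise disjoint. Let $q$ be the least prime exceeding both $2h$ and $d$, and let $\sigma:\FF_q^h\to\FF_q^d$ be given by Lemma~\ref{lem:cauchy}(b).

For $x\in\mathcal{S}$ and $i\in[n]$, the definition of $\mathcal{S}$ allows us to choose a vertex $f_i(x)$ of $\mathcal{D}$ such that
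\begin{equation}\label{eq:choice}
f_i(x)\to g\quad\text{for every $g$ with $i\in E_g(x)$.}
\end{equation}
Writing $f=f_i(x)$ and reducing the cardinalities below modulo $q$, we set
$$c_i(x)=\Bigl(x_i,\ f,\ \iota_f(x),\ \sigma\bigl(|E_f(x)\cap N_1(i)|,\dots,|E_f(x)\cap N_h(i)|\bigr)\Bigr).$$
This uses at most $2Lmq^d=\exp(O((\log n)/s))$ colours, as desired.

Suppose that some triple $x,y,z$ in $\mathcal{S}$ of width at most $d$ is not separated. Let $\tau$ be a longest binary string such that the coordinates whose labels begin with $\tau$ meet at least two of $A$, $B$ and $C$. The empty string has this property and no string of length $h$ does, so $\tau$ exists and $|\tau|<h$. Let $A_0$ and $B_0$ be the sets of active coordinates whose labels begin with $\tau0$ and with $\tau1$, respectively. By the maximality of $\tau$, both sets are non-empty, and after renaming $x,y,z$ we may assume that $A_0\subseteq A$ and $B_0\subseteq B$.

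\medskip
\noindent\emph{Claim.} For every $i\in A_0$ there is some $j\in B_0$ with $f_j(z)\to f_i(z)$.

\medskip
\noindent\emph{Proof of Claim.} By Lemma~\ref{lem:basic}(a), we have $c_i(y)=c_i(z)$. So $f_i(y)=f_i(z)=:f$ and $\iota_f(y)=\iota_f(z)$, which means that $E_f(y)$ and $E_f(z)$ are defined using the same code. The codeword at distance $\rho$ from $y$ is within distance $\rho+d$ of $z$, so it is also the codeword at distance $\rho$ from $z$. Consequently
$$E_f(y)\triangle E_f(z)=y\triangle z=B\cup C.$$
This set has at most $d$ elements. Therefore the integer vectors $(|E_f(y)\cap N_\ell(i)|)_\ell$ and $(|E_f(z)\cap N_\ell(i)|)_\ell$ differ in at most $d$ entries, and by at most $d<q$ in each entry. Their reductions modulo $q$ have the same image under $\sigma$, so the two vectors are equal.

Take $\ell=|\tau|+1$. The set $N_\ell(i)$ consists of the coordinates whose labels begin with $\tau1$, so it meets $B\cup C$ exactly in $B_0$. It follows that $|E_f(y)\cap B_0|=|E_f(z)\cap B_0|$. These two sets partition the non-empty set $B_0$, so there is some $j\in B_0\cap E_f(z)$. By \eqref{eq:choice}, $f_j(z)\to f$. $\Box$
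\medskip

Exchanging the roles of $x$ and $y$, we see in the same way that for every $j\in B_0$ there is some $i\in A_0$ with $f_i(z)\to f_j(z)$. Thus $\{f_i(z):i\in A_0\cup B_0\}$ is a non-empty set of at most $d$ vertices, each of which has an in-neighbour in the set. Following edges backwards, we find a closed directed walk of length between $1$ and $d$. This contradicts the choice of $\mathcal{D}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
Let $\mathcal{S}_1,\dots,\mathcal{S}_t$ be independent copies of the random set from Lemma~\ref{lem:random}, and let $\mathcal{R}$ be their union. The expected value of $\mu(\mathcal{R})$ is at least $1-3^{-t}$, so we may fix an outcome with $\mu(\mathcal{R})\ge1-3^{-t}$. For each $j$, let $c_1^j,\dots,c_n^j$ be colourings of $\mathcal{S}_j$ with $k_d(\mathcal{S}_j)$ colours which separate all triples of width at most $d$. For $x\in\mathcal{R}$, let $j(x)$ be the least $j$ with $x\in\mathcal{S}_j$, and define
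$$c_i(x)=\bigl(x_i,\ j(x),\ c_i^{j(x)}(x)\bigr).$$
By Lemma~\ref{lem:basic}(b), the function $j$ is constant on any unseparated triple, so no such triple has width at most $d$. The number of colours is at most $2t\max_jk_d(\mathcal{S}_j)$, which completes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

It is still unknown whether $k(n)$ is polynomial, and even a lower bound of the form $\omega(\log n)$ would be new. By Theorem~\ref{thm:families}, any family $\F$ with $k(\F)=n^{\Omega(1)}$ has at least $\exp\exp((\log n)^{3/10-o(1)})$ members. By Corollary~\ref{cor:width}, it has $\exp(n^{\Omega(1)})$ members if the bound comes from triples of bounded width.

Our upper bounds leave two intermediate questions. The first is whether the exceptional set in Theorem~\ref{thm:width} can be removed, that is, whether $k_d(\{0,1\}^n)=n^{o(1)}$ for every fixed $d$. We do not know this even for $d=4$. The second is whether $k(\F)=n^{o(1)}$ for all families of size $\exp(n^{o(1)})$. The proof of Theorem~\ref{thm:families} shows that it would be enough to prove this for the vectors of Hamming weight $n^{o(1)}$.

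\begin{thebibliography}{99}

\bibitem{AB11} N.~Alon and I.~Ben-Eliezer. Local rainbow colorings. \emph{J. Comb.}, 2:293--304, 2011.

\bibitem{AHLNVW15} Y.~Anbalagan, H.~Huang, S.~Lovett, S.~Norin, A.~Vetta and H.~Wu. Large supports are required for well-supported Nash equilibria. arXiv:1504.03602, 2015.

\bibitem{Awe85} B.~Awerbuch. Complexity of network synchronization. \emph{J. ACM}, 32:804--823, 1985.

\bibitem{CX24} X.~Cheng and Z.~Xu. Local rainbow colorings for various graphs. \emph{Electron. J. Combin.}, 31(2):P2.55, 2024.

\bibitem{CFLS15} D.~Conlon, J.~Fox, C.~Lee and B.~Sudakov. On the grid Ramsey problem and related questions. \emph{Int. Math. Res. Not.}, 2015(17):8052--8084, 2015.

\bibitem{EIL24} D.~Ellis, M.-R.~Ivan and I.~Leader. Tur\'an densities for daisies and hypercubes. \emph{Bull. Lond. Math. Soc.}, 56, 2024.

\bibitem{FK84} M.~L.~Fredman and J.~Koml\'os. On the size of separating systems and families of perfect hash functions. \emph{SIAM J. Algebraic Discrete Methods}, 5:61--68, 1984.

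\bibitem{JJ24} B.~Janzer and O.~Janzer. On locally rainbow colourings. \emph{J. Combin. Theory Ser. B}, 2024. arXiv:2304.12260.

\bibitem{Juk11} S.~Jukna. \emph{Extremal Combinatorics}. Springer, second edition, 2011.

\bibitem{Kar93} M.~Karchmer. On proving lower bounds for circuit size. In \emph{Proc. 8th Structure in Complexity Theory Conference}, pages 112--118, 1993.

\bibitem{KW93} M.~Karchmer and A.~Wigderson. On span programs. In \emph{Proc. 8th Structure in Complexity Theory Conference}, pages 102--111, 1993.

\bibitem{LLSWW25} Z.~Li, W.~Liu, G.~Sun, X.~Wang and S.~Wei. Local rainbow colorings of hypergraphs. arXiv:2505.07025, 2025.

\bibitem{LS93} N.~Linial and M.~Saks. Low diameter graph decompositions. \emph{Combinatorica}, 13:441--454, 1993.

\bibitem{Wig93} A.~Wigderson. The fusion method for lower bounds in circuit complexity. In \emph{Combinatorics, Paul Erd\H{o}s is Eighty, Vol.~1}, pages 453--468. Bolyai Math. Soc., 1993.

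\end{thebibliography}

\end{document}
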